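\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\calZ}{{\mathcal Z}}
\DeclareMathOperator{\ini}{in}
\newcommand{\demph}[1]{\textsl{#1}}

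\title[Optimality of the Khovanskii homotopy]
      {Optimality of the Khovanskii homotopy\\ from a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Burr, Sottile, and Walker that the Khovanskii homotopy
  algorithm is optimal.
  Earlier proofs compare the numbers of start and target solutions through a flat degeneration.
  We count dimensions instead.
  A projective homotopy with nonsingular start and target solutions is optimal when its solution
  set has no isolated point, and for a Khovanskii basis this condition follows from Krull's
  principal ideal theorem.
  The same argument proves that the weighted version of the algorithm is correct.
\end{abstract}

\maketitle

Let $V$ be a finite-dimensional space of rational functions on an irreducible complex variety $X$
of dimension $d\geq1$.
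We are interested in solving
\begin{equation}\label{Eq:system}
   f_1=f_2=\dotsb=f_d=0
\end{equation}
for general $f_1,\dotsc,f_d\in V$.
The Kodaira map $\varphi_V\colon X\dashrightarrow\PP(V^*)$ turns System~\eqref{Eq:system} into the
problem of intersecting its image with a general linear subspace $L$ of codimension $d$.
Burr, Sottile, and Walker~\cite{BSW} solve this problem when $V$ has a finite Khovanskii
basis~\cite{KM}, extending the SAGBI homotopy of Huber, Sottile, and Sturmfels~\cite{HSS}.
Their algorithm intersects a toric variety with $L$ by the polyhedral homotopy~\cite{HS,VVC}, and
then follows the points of intersection while the toric variety deforms to the image of $X$.
Their main theorem~\cite[Theorem~15]{BSW} says that when the Khovanskii basis lies in $V$, this
finds every point and uses exactly one path for each.

The proof in~\cite{BSW} assembles several results.
The associated graded algebra of the valuation is identified with a semigroup algebra, a theorem of
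Kaveh and Manon~\cite[Theorem~2.17]{KM} presents it by an initial ideal, and Anderson's
theorem~\cite{Anderson} makes it the special fiber of a flat family, by way of the flatness of
Gr\"obner degenerations~\cite[Theorem~15.17]{Eisenbud}.
The constancy of degree in a flat family then shows that there are as many start solutions as target
solutions.
Betti and Borovik~\cite{BB} also argue through flatness and degree for their multiprojective SAGBI
homotopy.

Our proof uses no associated graded or Rees algebra, no flatness, and no theory of degree or Hilbert
polynomials.
It rests on two observations.
First, a projective homotopy whose start and target solutions are nonsingular can fail to be
optimal only if its solution set has an isolated point.
Second, the limit of $X$ under a one-parameter scaling has dimension $d$, so if it lies in an
irreducible toric variety of dimension $d$, then it fills that variety.
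The equations in the algorithm therefore define an irreducible variety of dimension $d+1$, and $d$
linear equations cannot cut an isolated point from it.
We take from the literature only textbook facts, stated where they are needed, and the correctness
of the polyhedral homotopy, which the algorithm calls as a subroutine.

The algorithms are those of~\cite{BSW}, and the family is Anderson's.
Our contribution is the route to optimality, whose individual tools are classical.
The covering argument in Lemma~\ref{L:cover} is the one behind the parameter continuation theorem
of Morgan and Sommese~\cite{MS,SW}.
Lemma~\ref{L:residue} is a case of Abhyankar's inequality.
Lemma~\ref{L:lift} is the subduction argument of~\cite{RS} and~\cite[Chapter~11]{GBCP}, which is
also used in~\cite{Anderson,KM}; we phrase it as a vanishing condition at a single point.
The use of primality and dimension to identify an initial ideal is familiar as well, see for
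instance~\cite{KMflat}.

Section~\ref{S:homotopy} gives the criterion for optimality and applies it to the toric two-step
homotopy.
Section~\ref{S:Khovanskii} proves the main theorem, Theorem~\ref{T:main}.
Section~\ref{S:weighted} treats Khovanskii bases with elements of higher degree.
Each of these sections closes with a small example, and Section~\ref{S:practical} comments on
computing the input to the homotopy.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homotopy continuation and dimension}\label{S:homotopy}

We reduce the optimality of a homotopy, which may have more equations than unknowns, to a lower
bound on the dimension of its solution set.

\subsection{Optimal homotopies}

A \demph{homotopy} is a finite set $H(x;t)$ of polynomials in $x_0,\dotsc,x_n$ and $t$ that are
homogeneous in $x$.
Its solutions form a subset of $\PP^n\times\CC$.
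Those with $t=0$ are the \demph{start solutions} and those with $t=1$ are the
\demph{target solutions}.
A solution is \demph{nonsingular} if the Jacobian of $H$ with respect to $x$ has rank $n$ there.
By Euler's identity, this rank may be computed in an affine chart.

We call $H$ \demph{optimal} if there is a finite set $\Sigma\subset\CC\smallsetminus\{0,1\}$ with
the following property.
Over any arc from $0$ to $1$ that avoids $\Sigma$, the solutions are nonsingular and form finitely
many disjoint paths, which match the start solutions bijectively with the target solutions.

We use two textbook facts about complex algebraic sets~\cite{Mumford}.
\begin{description}
 \item[Krull's theorem]
   If all irreducible components of an algebraic set have dimension at least $r$, then all
   components of the subset where $k$ further equations hold have dimension at least $r-k$.
   When $r-k\geq1$, that subset has no isolated point in the Euclidean topology.
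 \item[Elimination]
   The projection $\PP^n\times\CC\to\CC$ takes Zariski closed sets to Zariski closed sets.
\end{description}

\begin{lemma}\label{L:cover}
  Suppose that all start and target solutions of a homotopy $H$ are nonsingular and that its
  solution set $C\subset\PP^n\times\CC$ has no isolated point.
  Then $H$ is optimal.
\end{lemma}

\begin{proof}
  The singular solutions form a Zariski closed set.
  Its image $\Sigma\subset\CC$ is Zariski closed and omits $0$ and $1$, so $\Sigma$ is finite.

  Let $(x^*,t^*)\in C$ with $t^*\notin\Sigma$.
  In an affine chart, choose $n$ polynomials of $H$ whose Jacobian is invertible at this point.
  By the implicit function theorem, their common zeros near $(x^*,t^*)$ form the graph of a
  holomorphic map $t\mapsto x(t)$ on a disc about $t^*$.
  As $(x^*,t^*)$ is not isolated in $C$, the zeros of $t\mapsto H(x(t);t)$ accumulate at $t^*$, so
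  this function vanishes identically.
  Hence $C$ coincides with the graph near $(x^*,t^*)$.

  Thus $C\to\CC$ is a local homeomorphism over $\CC\smallsetminus\Sigma$.
  It is proper because $\PP^n$ is compact, so it is a finite covering there.
  Lifting an arc from $0$ to $1$ gives the required paths.
\end{proof}

\subsection{Linear sections}

We write $L$ both for a list of $d$ linear forms and for the subspace of $\PP^n$ where they vanish.
Call a finite set $F$ of homogeneous polynomials \demph{generically reduced of dimension $d$} if,
outside a Zariski closed subset of dimension less than $d$, its zero set in $\PP^n$ is a complex
manifold of dimension $d$ on which the Jacobian of $F$ has rank $n-d$.
Generators of the ideal of an irreducible $d$-dimensional variety have this property.
Our third textbook fact is the following~\cite{Mumford,SW}.
\begin{description}
 \item[Bertini's theorem]
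   A general $L$ misses any given algebraic set of dimension less than $d$.
   If $F$ is generically reduced of dimension $d$ and $L$ is general, then all solutions of $(F,L)$
   are nonsingular.
\end{description}

Let $\calF_t$ be a finite set of polynomials in $x$ and $t$, homogeneous in $x$, with zero set
$\calX\subset\PP^n\times\CC$.
We write $\calF_0,\calF_1$ for its specializations at $t=0,1$ and $\calX_0,\calX_1\subset\PP^n$ for
their zero sets.

\begin{proposition}\label{P:section}
  Suppose that every component of $\calX$ has dimension at least $d+1$ and that $\calF_0$ and
  $\calF_1$ are generically reduced of dimension $d$.
  Then the homotopy $(\calF_t,L)$ is optimal for general $L$.
\end{proposition}

\begin{proof}
  The theorems of Bertini and Krull give the two hypotheses of Lemma~\ref{L:cover}.
\end{proof}

\subsection{Toric start systems}\label{SS:toric}

Let $\TT\subset\PP^n$ be the torus of points with no zero coordinate.
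A point $q\in\TT$ and a matrix $\calA$ with columns $\alpha_0,\dotsc,\alpha_n\in\ZZ^d$ determine
the \demph{toric Kodaira map}
\[
  \varphi_{q,\calA}\colon(\CC^\times)^d\longrightarrow\TT,\qquad
  z\longmapsto[q_0z^{\alpha_0},\dotsc,q_nz^{\alpha_n}].
\]
Its image is a coset of a subtorus.
In particular, the image is closed in $\TT$ and does not change if $q$ is replaced by another of its
points.
The map is injective if the differences $\alpha_j-\alpha_0$ generate $\ZZ^d$.

A general $L$ pulls back along $\varphi_{q,\calA}$ to $d$ Laurent polynomials with exponents
$\alpha_0,\dotsc,\alpha_n$ and general coefficients.
For such a system, the polyhedral homotopy finds all solutions in $(\CC^\times)^d$ and tracks one
path per solution~\cite{HS,VVC}.

\begin{algorithm}[Toric two-step homotopy {\cite[Algorithm~3 and Remark~5]{BSW}}]\
\label{A:twostep}

{\bf Input:} Polynomials $\calF_t$ as in Proposition~\ref{P:section} with
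$\dim(\calX_0\smallsetminus\TT)<d$, finitely many toric Kodaira maps whose images partition
$\calX_0\cap\TT$, and a general $L$.

{\bf Output:} The set $\calX_1\cap L$.

{\bf Do:}
\begin{enumerate}[(i)]
 \item Pull $L$ back along each map and solve by the polyhedral homotopy.
 \item Take the images of these solutions in $\TT$.
 \item Track the resulting points from $t=0$ to $t=1$ in the homotopy $(\calF_t,L)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{T:twostep}
  Algorithm~\ref{A:twostep} returns all of $\calX_1\cap L$, and each homotopy in it is optimal.
  If the toric Kodaira maps are injective, then Steps~{\rm(i)} and~{\rm(iii)} each track exactly
  $|\calX_1\cap L|$ paths.
\end{theorem}

\begin{proof}
  A general $L$ misses $\calX_0\smallsetminus\TT$, so Steps~(i) and~(ii) produce every point of
  $\calX_0\cap L$.
  Each is produced once if the maps are injective.
  Proposition~\ref{P:section} applies to Step~(iii).
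\end{proof}

A toric degeneration in the sense of~\cite{BSW} is a variety of dimension $d+1$ whose fibers at $0$
and $1$ meet a general $L$ transversally.
Thus Theorem~\ref{T:twostep} contains~\cite[Theorem~4]{BSW}.

\begin{example}
  The hypothesis on isolated points cannot be dropped from Lemma~\ref{L:cover}.
  On $\PP^1$, the homotopy $(x_1(x_1-x_0),\,tx_1)$ has two start solutions and one target solution,
  all nonsingular.
  The start solution $[1,1]$ is isolated in $C$, and no path leaves it.\hfill$\diamond$
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Khovanskii bases and the optimality theorem}\label{S:Khovanskii}

We show that a finite Khovanskii basis supplies the input to Algorithm~\ref{A:twostep}.
Basis elements of higher degree cause no extra work in the three lemmas, so we allow them until
Section~\ref{SS:main}.

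\subsection{Valuations and Khovanskii bases}

As in~\cite[Remark~11 and Algorithm~14]{BSW}, we take $X$ to be the closure of its image in
$\PP(V^*)=\PP^n$.
Write $V^k$ for the span of the products of $k$ elements of $V$.
Then each element of $K=\CC(X)$ is a ratio of two elements of the same $V^k$.

Fix a total order $\succ$ on $\ZZ^d$ that is compatible with addition, and a \demph{valuation}
$\nu\colon K^\times\to\ZZ^d$.
This is a surjective homomorphism that vanishes on $\CC^\times$ and satisfies
$\nu(f+g)\succeq\min\{\nu(f),\nu(g)\}$, where $\nu(0)=\infty$.
A nonempty sum of nonzero elements with distinct valuations has the least of these valuations, and
so it is nonzero.

Let $b_0,\dotsc,b_n$ be a basis of $V$ and set $a_0=\dotsb=a_n=1$.
For $n<j\leq N$, let $b_j$ be a nonzero element of $V^{a_j}$, where $a_j>1$.
Let $\calA$ be the matrix with columns $\alpha_j=\nu(b_j)$, so that $\nu(b^u)=\calA u$.
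Give the variable $x_j$ degree $a_j$, and call a homogeneous element of $\CC[x_0,\dotsc,x_N]$ a
\demph{form}.
The \demph{value} of a monomial $x^u$ is $\calA u$.
We assume that $b=(b_0,\dotsc,b_N)$ is a \demph{Khovanskii basis}, which means that
\begin{equation}\label{Eq:K}
  \text{for each nonzero $f\in V^k$, some monomial of degree $k$ has value $\nu(f)$.}
\end{equation}

Writing elements of $K^\times$ as ratios and applying~\eqref{Eq:K}, we see that each vector in
$\ZZ^d$ equals $\calA(u-v)$ for some monomials $x^u,x^v$ of the same degree.
Since $a_0=1$, it follows that
\begin{equation}\label{Eq:lattice}
  \text{the vectors $(\alpha_j,a_j)$ generate the group $\ZZ^{d+1}$.}
\end{equation}

Choose $\zeta_1,\dotsc,\zeta_d\in K^\times$ whose valuations are the standard basis of $\ZZ^d$, so
that $\nu(\zeta^\sigma)=\sigma$.
Let $\calO$ be the ring $\{h\in K:\nu(h)\succeq0\}$ and $\mathfrak m$ its ideal
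$\{h\in K:\nu(h)\succ0\}$.

\begin{lemma}\label{L:residue}
  There is a homomorphism of $\CC$-algebras $\rho\colon\calO\to\CC$ with kernel $\mathfrak m$.
\end{lemma}

\begin{proof}
  As $\CC\cap\mathfrak m=0$, it suffices to show that $\calO=\CC+\mathfrak m$.
  If not, some $h\in\calO$ has $\nu(h-c)=0$ for all $c\in\CC$.
  Factoring shows that $\nu(P(h))=0$ for every nonzero univariate polynomial $P$.
  Since $K$ has transcendence degree $d$, there is a nontrivial relation
  $\sum_\sigma P_\sigma(h)\zeta^\sigma=0$.
  The summands with $P_\sigma\neq0$ have distinct valuations $\sigma$, a contradiction.
\end{proof}

\subsection{The toric ideal}

Define the point $p\in(\CC^\times)^{N+1}$ by $p_j=\rho(b_j\zeta^{-\alpha_j})$.
With new variables $z_1,\dotsc,z_d$ and $s$, consider two homogeneous prime ideals of
$\CC[x_0,\dotsc,x_N]$,
\[
   I=\ker\bigl(x_j\mapsto b_js^{a_j}\bigr)
   \qquad\text{and}\qquad
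   J=\ker\bigl(x_j\mapsto p_jz^{\alpha_j}s^{a_j}\bigr).
\]
The images of these maps have fraction fields $K(s)$ and, by~\eqref{Eq:lattice}, $\CC(z,s)$.
Hence the zero sets $\calV(I)$ and $\calV(J)$ in $\CC^{N+1}$ are both irreducible of dimension
$d+1$.

A form $f$ lies in $I$ exactly when $f(b)=0$.
Call a nonzero form \demph{pure} if its monomials all have the same value.
The second map sends a pure form $h$ of degree $k$ and value $\sigma$ to $h(p)z^\sigma s^k$, so $J$
is spanned by the pure forms that vanish at $p$.

For a nonzero form $f$, let $\sigma(f)$ be the least value of its monomials.
Its \demph{initial form} $\ini_\calA f$ is the sum of its terms of that value.
Applying $\rho$ term by term gives
\begin{equation}\label{Eq:residue}
   \rho\bigl(f(b)\,\zeta^{-\sigma(f)}\bigr)=(\ini_\calA f)(p),
\end{equation}
because $b^u\zeta^{-\sigma(f)}=\zeta^{\calA u-\sigma(f)}\prod_j(b_j\zeta^{-\alpha_j})^{u_j}$.
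Let $\ini_\calA I$ be the ideal generated by the initial forms of the nonzero forms in $I$.

\begin{lemma}\label{L:lift}
  A pure form $h$ is the initial form of a form in $I$ if and only if $h(p)=0$.
  Consequently, $\ini_\calA I=J$.
\end{lemma}

\begin{proof}
  If $f\in I$, then $(\ini_\calA f)(p)=0$ by~\eqref{Eq:residue}.
  Conversely, let $h$ be pure of degree $k$ with $h(p)=0$.
  By~\eqref{Eq:K}, $\nu$ takes finitely many values on $V^k$, counting $\infty$.
  Among the forms $f$ of degree $k$ with $\ini_\calA f=h$, choose one that maximizes $\nu(f(b))$.
  By~\eqref{Eq:residue}, $\nu(f(b))\succ\sigma(h)$.

  Suppose that $f(b)\neq0$.
  By~\eqref{Eq:K}, some monomial $x^u$ of degree $k$ has value $\nu(f(b))$.
  Set $c=\rho(f(b)/b^u)$.
  Then $f-cx^u$ still has initial form $h$, while $\nu(f(b)-cb^u)\succ\nu(f(b))$.
  This contradicts the choice of $f$, so $f\in I$.
\end{proof}

\subsection{The dimension count}

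A row vector $w\in\ZZ^d$ gives the monomial $x^u$ the integer \demph{weight} $w\calA u$.
For a nonzero form $f=\sum c_ux^u$, let $w(f)$ be the least weight of its monomials and set
\begin{equation}\label{Eq:ft}
   f_t=\sum c_u\,t^{\,w\calA u-w(f)}x^u .
\end{equation}
At $t=1$ this is $f$, and at $t=0$ it is the sum $f_w$ of the terms of least weight.
Let $I_w$ be the ideal generated by the $f_w$ for nonzero forms $f\in I$.
Call $w$ \demph{admissible} if $I_w=\ini_\calA I$, that is, if $I_w=J$.

Let $\calG$ be a Gr\"obner basis of $I$ consisting of forms, for a term order in which, within each
degree, monomials of lower weight lead.
Put $\calG_t=\{g_t:g\in\calG\}$.
We need only two standard properties~\cite[Chapter~1]{GBCP}:
\begin{equation}\label{Eq:G}
   \text{$\calG_1=\calG$ generates $I$, \ and \ $\calG_0$ generates $I_w$.}
\end{equation}

\begin{lemma}\label{L:family}
  An admissible $w$ exists.
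  For every admissible $w$, the zero set of $\calG_t$ in $\CC^{N+1}\times\CC$ is irreducible of
  dimension $d+2$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{L:lift}, there is a finite set $\calH$ of forms in $I$ whose initial forms generate
  $J$.
  Consider the finitely many nonzero vectors $\calA u-\sigma(f)$, where $f\in\calH$ and $x^u$ is a
  monomial of $f$.
  Each is $\succ0$, so no nontrivial combination of them with nonnegative integer coefficients is
  zero.
  By Gordan's theorem of the alternative~\cite[Section~7.8]{Schrijver}, this means that some
  $w\in\ZZ^d$ is positive on all of them.
  Then $f_w=\ini_\calA f$ for $f\in\calH$, and so $J\subset I_w$.

  Now let $w$ be any vector with $J\subset I_w$.
  For $t\neq0$, write $t.x=(t^{-w\alpha_0}x_0,\dotsc,t^{-w\alpha_N}x_N)$, so that
  $f_t(t.x)=t^{-w(f)}f(x)$.
  The set
  \[
     \calZ^\circ=\{(t.x,t): x\in\calV(I),\ t\neq0\}
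  \]
  is isomorphic to $\calV(I)\times\CC^\times$, so its Zariski closure $\calZ$ is irreducible of
  dimension $d+2$.
  For each nonzero form $f\in I$, the polynomial $f_t$ vanishes on $\calZ$.
  The fiber $\calZ_0$ of $\calZ$ at $t=0$ therefore satisfies
  \[
     \calZ_0\ \subset\ \calV(I_w)\ \subset\ \calV(J).
  \]
  This fiber is nonempty because $\calZ$ contains the line $\{0\}\times\CC$, so
  $\dim\calZ_0\geq d+1$ by Krull's theorem.
  As $\calV(J)$ is irreducible of dimension $d+1$, the three sets are equal.

  Thus $I_w$ vanishes on $\calV(J)$.
  Since $J$ is prime, $I_w\subset J$, and $w$ is admissible.
  By~\eqref{Eq:G}, the zero set of $\calG_t$ is $\calZ^\circ$ over $t\neq0$ and is
  $\calV(I_w)=\calZ_0$ over $t=0$.
  It is therefore contained in $\calZ$, and we saw above that it contains $\calZ$.
\end{proof}

\subsection{The Khovanskii homotopy}\label{SS:main}

Suppose now that the Khovanskii basis lies in $V$.
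Then $N=n$, every $a_j$ is $1$, and $I$ is the ideal of $X\subset\PP^n$.

\begin{algorithm}[Khovanskii homotopy {\cite[Algorithm~14]{BSW}}]\
\label{A:Khovanskii}

{\bf Input:} A Khovanskii basis $b_0,\dotsc,b_n\in V$ and a general $L\subset\PP^n$ of codimension
$d$.

{\bf Output:} The set $X\cap L$.

{\bf Do:}
\begin{enumerate}[(i)]
 \item Compute the ideal $I$.
 \item Choose an admissible $w$.
 \item Compute a Gr\"obner basis $\calG$ of $I$ for this weight.
 \item Form $\calG_t$ by~\eqref{Eq:ft}.
 \item Choose a zero $q\in\TT$ of $\calG_0$ (see Section~\ref{SS:point}).
 \item Run Algorithm~\ref{A:twostep} on $\calG_t$, $\varphi_{q,\calA}$, and $L$.
\end{enumerate}
\end{algorithm}

\begin{theorem}[{\cite[Theorem~15]{BSW}}]\label{T:main}
  The choices in Algorithm~\ref{A:Khovanskii} can always be made.
  For any such choices and for general $L$, the algorithm returns all of $X\cap L$.
  Both of its homotopies are optimal, and each tracks exactly one path for each point of $X\cap L$.
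\end{theorem}

\begin{proof}
  By Lemma~\ref{L:family}, an admissible $w$ exists, and the zero set $\calX$ of $\calG_t$ in
  $\PP^n\times\CC$ is irreducible of dimension $d+1$.
  The sets $\calG_0$ and $\calG_1$ generate the prime ideals $J$ and $I$, so both are generically
  reduced of dimension $d$, and $\calX_1=X$.

  By the definition of $J$, the variety $\calX_0$ is the closure of the image of
  $\varphi_{p,\calA}$.
  That image is closed in $\TT$, so it equals $\calX_0\cap\TT$, and
  $\dim(\calX_0\smallsetminus\TT)<d$.
  Hence we may take $q=p$ in Step~(v), and any other choice gives a map $\varphi_{q,\calA}$ with the
  same image.
  This map is injective, as the differences $\alpha_j-\alpha_0$ generate $\ZZ^d$
  by~\eqref{Eq:lattice}.
  Theorem~\ref{T:twostep} now applies.
\end{proof}

\begin{remark}
  In~\cite{BSW}, the matrix $\calA$ has an extra row of degrees and $w$ has a corresponding extra
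  coordinate.
  These contribute equally to all terms of a form, so they do not affect $\ini_\calA I$, $I_w$, or
  $\calG_t$.
  The equality $|\calX_0\cap L|=|X\cap L|$, from which optimality is deduced in~\cite{BSW}, is here
  a consequence of the theorem.\hfill$\diamond$
\end{remark}

\begin{example}
  Let $X$ be the plane cubic $\eta^2=4\xi^3+1$, let $b=(1,\xi,\eta)$, and let $\nu$ be the order of
  vanishing at infinity, so that $\calA=(0,-2,-3)$.
  (Similar cubics appear in~\cite{Anderson,KM}.)
  A nonzero element of $V^k$ has pole order in $\{0,2,3,\dotsc,3k\}$, which gives~\eqref{Eq:K}.
  With $\zeta=\xi/\eta$, we have $\xi\zeta^2=\eta\zeta^3=\frac14(1-\eta^{-2})$, so
  $p=(1,\frac14,\frac14)$.
  The pure form $h=x_0x_2^2-4x_1^3$ vanishes at $p$ and generates $J$.
  Since $h(b)=1$, one step of the subtraction in Lemma~\ref{L:lift} gives $g=h-x_0^3\in I$.
  For $w=1$,
  \[
     g_t=x_0x_2^2-4x_1^3-t^6x_0^3 .
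  \]
  On a general line, three paths lead from the cuspidal cubic $h=0$ to $X$.\hfill$\diamond$
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The weighted Khovanskii homotopy}\label{S:weighted}

When $N>n$, the polynomials $\calG_t$ are homogeneous for the degrees $a_j$ rather than in the usual
sense.
Burr, Sottile, and Walker restore ordinary homogeneity with the map
\[
  \pi\colon\CC^{N+1}\longrightarrow\CC^{N+1},\qquad
  y\longmapsto(y_0^{a_0},\dotsc,y_N^{a_N}).
\]
Let $\calF_t=\{g_t\circ\pi:g\in\calG\}$, and let $\calY\subset\PP^N\times\CC$ be its zero set.
In this section, $\TT$ is the torus of $\PP^N$, and we also read $L$ as $d$ linear forms in
$y_0,\dotsc,y_n$.

\begin{algorithm}[Weighted Khovanskii homotopy {\cite[Algorithm~20]{BSW}}]\
\label{A:weighted}

{\bf Input:} A Khovanskii basis $b_0,\dotsc,b_N$ and a general $L\subset\PP^n$ of codimension $d$.

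{\bf Output:} The set $X\cap L$.

{\bf Do:}
\begin{enumerate}[(i)]
 \item Compute $\calG_t$ as in Algorithm~\ref{A:Khovanskii}, and form $\calF_t$.
 \item Parametrize each component of $\calY_0\cap\TT$ by an injective toric Kodaira map.
 \item For a general $\Lambda\subset\PP^N$ of codimension $d$, find $\calY_1\cap\Lambda$ by
       Algorithm~\ref{A:twostep}.
 \item Track these points from $t=0$ to $t=1$ in the homotopy $(\calF_1,\,(1-t)\Lambda+tL)$.
 \item Return the points $[y_0,\dotsc,y_n]$, where $y$ ranges over the endpoints.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{T:weighted}
  Algorithm~\ref{A:weighted} returns all of $X\cap L$.
  Each of its three stages of path tracking uses exactly $a_0\dotsb a_N\,|X\cap L|$ paths.
\end{theorem}

\begin{proof}
  We first check that Theorem~\ref{T:twostep} applies in Step~(iii).
  Let $\calZ$ be the zero set of $\calG_t$ from Lemma~\ref{L:family}.
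  The zero set of $\calF_t$ in $\CC^{N+1}\times\CC$ is isomorphic to the subset of
  $\calZ\times\CC^{N+1}$ given by the $N+1$ equations $x_j=y_j^{a_j}$.
  By Krull's theorem, its components have dimension at least $d+2$.
  Hence those of $\calY$ have dimension at least $d+1$, and those of $\calY_1$ at least $d$.

  Neither $I$ nor $J$ contains a variable.
  So in each of $\calV(I)$ and $\calV(J)$, the points that are singular or have a zero coordinate
  form a closed set of dimension at most $d$.
  As $\pi$ has finite fibers, the preimage of this set is a cone of dimension at most $d$.
  As $\pi$ is a local biholomorphism on $(\CC^\times)^{N+1}$, the chain rule shows that $\calF_1$
  and $\calF_0$ are generically reduced of dimension $d$.
  We also see that $\dim(\calY_0\smallsetminus\TT)<d$.

  The set $\calV(J)\cap(\CC^\times)^{N+1}$ is a coset of a subtorus of dimension $d+1$, and $\pi$ is
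  a surjective endomorphism of $(\CC^\times)^{N+1}$ with finite kernel.
  Thus $\calY_0\cap\TT$ is a finite disjoint union of cosets of a $d$-dimensional subtorus of $\TT$,
  which gives the maps in Step~(ii).
  By Theorem~\ref{T:twostep}, Step~(iii) finds all solutions of $(\calF_1,\Lambda)$, they are
  nonsingular, and both of its stages track one path per solution.

  We turn to Step~(iv).
  For $j>n$, write $b_j=h_j(b_0,\dotsc,b_n)$ with $h_j$ homogeneous of degree $a_j$.
  Then $I$ is generated by the ideal of $X$ and the $x_j-h_j$, so $\calF_1$ generates the same ideal
  as the equations of $X$ in $y_0,\dotsc,y_n$ together with
  \[
     y_j^{a_j}-h_j(y_0,\dotsc,y_n)\qquad\text{for } n<j\leq N.
  \]
  In particular, $y_0,\dotsc,y_n$ have no common zero on $\calY_1$.
  No $h_j$ vanishes identically on $X$, so by Bertini's theorem $L$ meets $X$ transversally, at
  smooth points where every $h_j$ is nonzero.
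  The solutions of $(\calF_1,L)$ therefore consist of $a_0\dotsb a_N$ points over each point of
  $X\cap L$.
  They are nonsingular, since the Jacobian of these generators and $L$ is block triangular and the
  entries $a_jy_j^{a_j-1}$ for $j>n$ are nonzero.

  The solution set of the homotopy in Step~(iv) is cut from $\calY_1\times\CC$ by $d$ equations, so
  it has no isolated point.
  By Lemma~\ref{L:cover}, its paths match $\calY_1\cap\Lambda$ bijectively with the solutions of
  $(\calF_1,L)$.
  Both claims follow.
\end{proof}

\begin{example}
  Let $X$ be the cubic $\eta^2=\xi^3+\xi$, let $V$ be spanned by $1,\eta,\xi$, and let $\nu$ be the
  order of vanishing at $(0,0)$.
  Take $b=(1,\eta,\xi,\eta^2-\xi)$, with degrees $(1,1,1,2)$ and $\calA=(0,1,2,6)$.
  A nonzero element of $V^k$ has valuation between $0$ and $3k$.
  As $(0,0)$ has order two in the group law, $3k$ does not occur for odd $k$ and $3k-1$ does not
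  occur for even $k$.
  All remaining integers in this range are values of monomials of degree $k$, so~\eqref{Eq:K} holds.
  With $\zeta=\eta$ and $w=1$, we obtain $p=(1,1,1,1)$ and
  \[
     \calF_t=\{\,y_1^2-y_0y_2-t^4y_3^2,\ \ y_2^3-y_0y_3^2\,\}.
  \]
  Here $\calY_0$ is the union of the two twisted cubics $[1,z,z^2,\pm z^3]$.
  Each contributes three start solutions, and the six paths end in pairs over the three points of
  $X\cap L$.\hfill$\diamond$
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Practical remarks}\label{S:practical}

The proofs above also indicate how to obtain the data in Algorithm~\ref{A:Khovanskii}.

\subsection{A point of the toric fiber}\label{SS:point}

The simplest choice in Step~(v) is $q=p$.
When the $b_j$ are polynomials in $\zeta_1,\dotsc,\zeta_d$ and $\nu$ takes the least exponent, $p_j$
is the coefficient of $\zeta^{\alpha_j}$ in $b_j$.

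The recipe in~\cite[Remark~13]{BSW} also gives a valid choice.
Let $M$ be the lattice of integer relations among the vectors $(\alpha_j,1)$.
That recipe finds a solution $q\in(\CC^\times)^{n+1}$ of the equations $q^u=c_u$, for $u$ in a basis
of $M$, where $c_u$ is the constant with $\nu(b^u-c_u)\succ0$.
We have $c_u=\rho(b^u)=p^u$, so $u\mapsto q^u/p^u$ is a character of $\ZZ^{n+1}/M$.
This quotient is $\ZZ^{d+1}$ by~\eqref{Eq:lattice}.
Hence $q_j=p_jz^{\alpha_j}s$ for some $(z,s)\in(\CC^\times)^{d+1}$, and $q$ is a zero of $\calG_0$.

\subsection{Equations for the family}

Any finite set of forms satisfying~\eqref{Eq:G} may replace the Gr\"obner basis.
As in~\cite[Section~5]{Anderson}, one may use the set $\calH$ and the vector $w$ from the proof of
Lemma~\ref{L:family}, which avoids computing $I$ by elimination.
Only the claim that $\calH$ generates $I$ needs comment.
Given a nonzero form $f\in I$, write $f_w=\sum_{g\in\calH}r_g\,g_w$, where all terms of $r_g$ have
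degree $\deg f-\deg g$ and weight $w(f)-w(g)$.
Then $f-\sum r_g\,g$ is a form in $I$ of the same degree, all of whose terms have weight greater than
$w(f)$.
Only finitely many weights occur in each degree, so repeating this step reduces $f$ to zero.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Anderson}
D.~Anderson, \emph{Okounkov bodies and toric degenerations},
Math. Ann. \textbf{356} (2013), 1183--1202.

\bibitem{BB}
B.~Betti and V.~Borovik, \emph{The SagbiHomotopy.jl package for solving polynomial systems},
arXiv:2506.06264, 2025.

\bibitem{BSW}
M.~Burr, F.~Sottile, and E.~Walker, \emph{Numerical homotopies from Khovanskii bases},
Math. Comp. \textbf{92} (2023), 2333--2353.
Statement numbers refer to arXiv:2008.13055.

\bibitem{Eisenbud}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry},
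Graduate Texts in Mathematics, vol.~150, Springer, 1995.

\bibitem{HSS}
B.~Huber, F.~Sottile, and B.~Sturmfels, \emph{Numerical Schubert calculus},
J. Symbolic Comput. \textbf{26} (1998), 767--788.

\bibitem{HS}
B.~Huber and B.~Sturmfels, \emph{A polyhedral method for solving sparse polynomial systems},
Math. Comp. \textbf{64} (1995), 1541--1555.

\bibitem{KM}
K.~Kaveh and C.~Manon, \emph{Khovanskii bases, higher rank valuations, and tropical geometry},
SIAM J. Appl. Algebra Geom. \textbf{3} (2019), 292--336.

\bibitem{KMflat}
K.~Kaveh and C.~Manon, \emph{Toric flat families, valuations, and applications to projectivized
toric vector bundles}, arXiv:1907.00543, 2019.

\bibitem{MS}
A.~P. Morgan and A.~J. Sommese, \emph{Coefficient-parameter polynomial continuation},
Appl. Math. Comput. \textbf{29} (1989), 123--160.

\bibitem{Mumford}
D.~Mumford, \emph{Algebraic geometry I: Complex projective varieties}, Springer, 1976.

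\bibitem{RS}
L.~Robbiano and M.~Sweedler, \emph{Subalgebra bases}, Commutative algebra (Salvador, 1988),
Lecture Notes in Math., vol.~1430, Springer, 1990, pp.~61--87.

\bibitem{Schrijver}
A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\bibitem{SW}
A.~J. Sommese and C.~W. Wampler, \emph{The numerical solution of systems of polynomials arising in
engineering and science}, World Scientific, 2005.

\bibitem{GBCP}
B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series, vol.~8,
American Mathematical Society, 1996.

\bibitem{VVC}
J.~Verschelde, P.~Verlinden, and R.~Cools, \emph{Homotopies exploiting Newton polytopes for solving
sparse polynomial systems}, SIAM J. Numer. Anal. \textbf{31} (1994), 915--930.

\end{thebibliography}

\end{document}
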